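# A short proof of low-regularity well-posedness for periodic Schrödinger maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Schrödinger map flow from a flat torus $\mathbb T^d$, $d\ge2$, into any compact Kähler manifold is locally well-posed in $H^\sigma$ for $\sigma>(d+1)/2$. This contains both main theorems of Tu and Zhou, and lowers their threshold $d/2+5/6$ for general targets. The proof uses one commutator estimate and one short-time dispersive estimate, both proved here. It needs no choice of gauge.

## 1. Introduction

Let $N$ be a compact Kähler manifold without boundary, isometrically embedded in $\mathbb R^m$. For $y\in N$, let $J(y)$ be the complex structure of $T_yN$, extended by zero on the normal space. The Schrödinger map flow is
$$\partial_tu=J(u)\Delta u,\qquad u(0)=\phi:\mathbb T^d\to N. \tag{1}$$
For $N=\mathbb S^2$ it is the Landau–Lifshitz equation $\partial_tu=u\times\Delta u$.

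**Previous results.** The classical local theory, at regularity above $H^{d/2+1}$, is due to Ding and Wang [DW] and McGahagan [M]. On $\mathbb R^d$ much more is known, including global well-posedness for small critical data into $\mathbb S^2$ [BIKT]. On $\mathbb T^d$, the best results we know are the following two theorems of Tu and Zhou [TZ, Theorems 1.1 and 1.2].

* For $N=\mathbb S^2$ and $d\ge3$, (1) is locally well-posed in $H^\sigma$ for $\sigma>d/2+1/2$.
* For compact Kähler targets and $d\ge2$, it is locally well-posed for $\sigma>d/2+5/6$, and $\nabla u\in L^6_tL^\infty_x$.

Well-posedness there means existence in $C_tH^\sigma$ for a time depending only on the size of the data, uniqueness as a limit of smooth solutions, and Lipschitz dependence in $H^{\sigma-1}$. We prove the following.

**Theorem.** *Let $d\ge2$, $\sigma>(d+1)/2$ and $R>0$. Put $\mathcal B_R=\{\phi\in H^\sigma(\mathbb T^d;N):\|\phi\|_{H^\sigma}<R\}$. There are $T,C>0$ and a continuous map*
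$$\mathcal B_R\ni\phi\longmapsto u\in C([0,T];H^\sigma(\mathbb T^d;N))$$
*with these properties.*

*(a) $u$ solves (1), and $\|u\|_{L^\infty H^\sigma}\le C$.*

*(b) Smooth maps are dense in $\mathcal B_R$, and for smooth $\phi$ the map $u$ is the smooth solution. Thus every $u$ is the unique limit of smooth solutions whose data converge to $\phi$ in $H^\sigma$.*

*(c) If $u,v$ have data $\phi,\psi\in\mathcal B_R$, then $\|u-v\|_{L^\infty H^{\sigma-1}}\le C\|\phi-\psi\|_{H^{\sigma-1}}$.*

*(d) $\nabla u\in L^p(0,T;L^\infty)$ whenever*
$$2<p<\infty,\qquad \sigma>d/2+1-1/p. \tag{2}$$

Taking $N=\mathbb S^2$ gives the first theorem of [TZ], and taking $p=6$ gives the second.

**What is new.** The main contribution is a single short proof of both theorems. In [TZ], the sphere is treated with a Coulomb gauge, a bilinear div–curl estimate and an interaction Morawetz estimate. General targets are treated by a separate argument with energy and momentum balance laws. We use none of these tools and no result of [TZ]. To our knowledge, the range $d/2+1/2<\sigma\le d/2+5/6$ is also new for general targets, and for the sphere when $d=2$.

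The idea is as follows. If $V$ solves the linearized equation, put $W=V-iJV$, viewed as a $\mathbb C^m$-valued function. Then $(\partial_t-i\Delta)W$ is the sum of a cubic term without derivatives and a term with one derivative that is *normal* to $N$. Since $W$ is tangent, the normal term enters the energy estimate only through a commutator. In the dispersive estimate, its derivative is absorbed by using time intervals of length $1/\lambda$ at frequency $\lambda$.

**Credit for the methods.** Dispersion on such time intervals is due to Burq, Gérard and Tzvetkov [BGT]. Its combination with energy estimates for derivative nonlinearities follows Koch and Tzvetkov [KT] and Kenig and Koenig [KeK]. For the gauged Schrödinger map system on $\mathbb R^2$, that strategy appears in [Ka, KN, KaK]. The gain from tangent–normal orthogonality is classical for wave maps [SS] and is also used in [TZ]. Joining two solutions by a path of solutions is as in [BIKT, TZ]. The final limit is the Bona–Smith argument [BS], in the frequency-envelope form that goes back to Tao; see [IT, ABITZ].

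## 2. Notation and standard facts

Let $P(y)$ be the orthogonal projection onto $T_yN$, let $P^\perp=1-P$, and let $\pi$ be the nearest-point projection onto $N$. Extend $P$ and $J$ from $N$, and $\pi$ from a neighbourhood of $N$, to smooth compactly supported functions on $\mathbb R^m$. On $N$ we have $\pi'=P$. Repeated spatial indices are summed, and $L^pX$ means $L^p(0,T;X)$. Set
$$s=\sigma-1>\tfrac12,\qquad L=\partial_t-i\Delta,\qquad \Lambda=(1-\Delta)^{1/2}.$$

The letters $\lambda,\mu,\nu$ range over $1,2,4,\dots$. Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $S_\lambda$ be the multiplier $\chi(\xi/\lambda)$. Write $f_1=S_1f$, and $f_\lambda=(S_\lambda-S_{\lambda/2})f$ for $\lambda\ge2$. We use Bernstein's inequalities and, for $0<\varepsilon<1$,
$$\|f\|_{H^r}^2\sim\sum_\lambda\lambda^{2r}\|f_\lambda\|_2^2,\qquad \sup_\lambda\lambda^\varepsilon\|f_\lambda\|_\infty\lesssim\|f\|_{C^\varepsilon}\lesssim\sum_\lambda\lambda^\varepsilon\|f_\lambda\|_\infty .$$

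We also use the usual product and Moser estimates [T, Ch. 13]. Below, $b$ is smooth, and the constants in (5) depend on a bound for $\|f\|_\infty$.
$$\|fg\|_{H^r}\lesssim\|f\|_{H^\sigma}\|g\|_{H^r}\qquad(|r|\le\sigma), \tag{3}$$
$$\|fg\|_{H^r}\lesssim\|f\|_\infty\|g\|_{H^r}+\|f\|_{H^r}\|g\|_\infty\qquad(r>0), \tag{4}$$
$$\|b(f)\|_{H^r}\lesssim1+\|f\|_{H^r}\quad(r>0),\qquad \|b(f)\nabla f\|_{H^{k-1}}\lesssim1+\|f\|_{H^k}\quad(k=1,2,\dots). \tag{5}$$
By (3), (5) and the fundamental theorem of calculus, for $f,g$ in a bounded subset of $H^\sigma$,
$$\|b(f)-b(g)\|_{H^r}\lesssim\|f-g\|_{H^r}\qquad(0\le r\le\sigma). \tag{6}$$

The only result about (1) that we quote is the classical one.

**Smooth local theory** ([DW]; see also [D, §1]). *For smooth $\phi$, (1) has a unique smooth local solution. Its time of existence is bounded below in terms of $\|\phi\|_{H^{k_0}}$, where $k_0=\lfloor d/2\rfloor+2$.*

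## 3. Two estimates

**Lemma 1.** *Let $r>1/2$ and $0<\varepsilon<1$, and let $q,w,f,g$ be smooth. Suppose that each of $\nabla q,w,f,g$ has $H^r$ norm at most $A$ and $C^\varepsilon$ norm at most $B$. Then*
$$\Big|\int_{\mathbb T^d}\big([\Lambda^{2r},q]w\big)\,f\,\partial_jg\,dx\Big|\lesssim A^2B^2 .$$

*Proof.* Let $\kappa=\max(\mu,\nu)$. In $[\Lambda^{2r},q_\mu]w_\nu$ we may replace $\Lambda^{2r}$ by $\Lambda^{2r}S_{4\kappa}$. If $K$ is the Euclidean kernel of this multiplier, then
$$[\Lambda^{2r},q_\mu]w_\nu(x)=\int_{\mathbb R^d}K(y)\big(q_\mu(x-y)-q_\mu(x)\big)w_\nu(x-y)\,dy .$$
The dyadic pieces of $K$ are $O(\lambda^{2r+d}(1+\lambda|y|)^{-d-2})$, so
$$\int|y||K(y)|\,dy\lesssim\sum_{\lambda\le4\kappa}\lambda^{2r-1}\lesssim\kappa^{2r-1}.$$
Hence, for $a,b\in\{2,\infty\}$ and $1/c=1/a+1/b$,
$$\|[\Lambda^{2r},q_\mu]w_\nu\|_c\lesssim\kappa^{2r-1}\|\nabla q_\mu\|_a\|w_\nu\|_b. \tag{7}$$

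Now decompose all four functions dyadically, and order the four frequencies as $\lambda_1\ge\lambda_2\ge\lambda_3\ge\lambda_4$. The integral vanishes unless $\lambda_1\sim\lambda_2$. Put the two highest-frequency pieces in $L^2$ and the other two in $L^\infty$. By (7) the commutator costs at most $\lambda_1^{2r-1}$, and $\partial_j$ costs at most $\lambda_1$. With
$$\alpha_\lambda=\lambda^r\big(\|\nabla q_\lambda\|_2+\|w_\lambda\|_2+\|f_\lambda\|_2+\|g_\lambda\|_2\big),$$
the total is at most a constant times
$$\sum_{\lambda_1\sim\lambda_2}\alpha_{\lambda_1}\alpha_{\lambda_2}\sum_{\lambda_3,\lambda_4}(\lambda_3\lambda_4)^{-\varepsilon}B^2\lesssim A^2B^2. \qquad\square$$

**Lemma 2.** *Let $2<p<\infty$, $\gamma=d/2-1/p$ and $T\le1$. Let $w,F,H$ be smooth on $[0,T]\times\mathbb T^d$, with $Lw=F+H$ and $w=S_{2\lambda}w$. Then*
$$\|w\|_{L^pL^\infty}\lesssim\lambda^\gamma\|w\|_{L^\infty L^2}+\lambda^{\gamma-1}\|F\|_{L^pL^2}+\lambda^{2\gamma-1}\|H\|_{L^\infty L^1}.$$

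*Proof.* The kernel of $U(t)=e^{it\Delta}S_{2\lambda}$ is the periodization of
$$G_t(x)=\Big(\frac\lambda{2\pi}\Big)^d\int_{\mathbb R^d}e^{i\lambda(x\cdot\eta-t\lambda|\eta|^2)}\chi(\eta/2)\,d\eta .$$
Since $\|G_0\|_1\lesssim1$, the trivial bound and the Euclidean dispersive estimate give $|G_t|\lesssim\min(\lambda^d,|t|^{-d/2})$. If $|t|\le1/\lambda$ and $|x|\ge16$, then $|x-2t\lambda\eta|\ge|x|/2$ on the support of the integrand. Integrating by parts $d+1$ times then gives $|G_t(x)|\lesssim|x|^{-d-1}$. Summing over the lattice and using $d\ge2$, we obtain
$$\|U(t)\|_{L^1\to L^\infty}\lesssim\rho(t):=\frac{\lambda^d}{1+\lambda^2|t|}\qquad(|t|\le1/\lambda).$$
We have $\|\rho\|_{L^{p/2}(\mathbb R)}\lesssim\lambda^{2\gamma-2/p}$. By Hölder's inequality, $\int_0^{1/\lambda}\rho\,dt\lesssim\lambda^{2\gamma-1}$.

Let $I$ be an interval of length at most $1/\lambda$. Since $U(t)U(t')^*=U(t-t')S_{2\lambda}$, Young's inequality gives
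$$\Big\|\int_IU(t)^*h(t)\,dt\Big\|_2^2\lesssim\iint_{I^2}\rho(t-t')\|h(t)\|_1\|h(t')\|_1\,dt\,dt'\lesssim\lambda^{2\gamma-2/p}\|h\|_{L^{p'}(I;L^1)}^2 .$$
By duality, $\|U(t)f\|_{L^p(I;L^\infty)}\lesssim\lambda^{\gamma-1/p}\|f\|_2$.

Divide $[0,T]$ into $\lambda$ equal intervals. On such an interval $I$, with left endpoint $t_0$,
$$w(t)=U(t-t_0)w(t_0)+\int_{t_0}^tU(t-t')(F+H)(t')\,dt'.$$
Apply the estimate just proved to $w(t_0)$ and, by Minkowski's inequality, to $F$. Apply the $L^1\to L^\infty$ bound to $H$. This yields
$$\|w\|_{L^p(I;L^\infty)}\lesssim\lambda^{\gamma-1/p}\|w\|_{L^\infty L^2}+\lambda^{\gamma-1}\|F\|_{L^p(I;L^2)}+\lambda^{2\gamma-1-1/p}\|H\|_{L^\infty L^1}.$$
Take the $\ell^p$ sum over the $\lambda$ intervals. $\square$

## 4. The equation for tangent fields

Let $u$ be a smooth solution. Write $P,J$ for $P(u),J(u)$, and $J'[Y]$ for the derivative of $J$ at $u$ in the direction $Y$. A real or complex vector field $Y$ is *tangent* if $PY=Y$. The tangential part of the linearization of (1) is
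$$\mathcal LY=P\big(\partial_tY-J\Delta Y-J'[Y]\Delta u\big).$$
Differentiating (1) gives $\mathcal L\partial_ju=0$.

Let $V$ be any smooth real tangent field. To treat $\nabla u$ and $V$ together, define the $m\times(d+1)$ matrices
$$Z=(\partial_1u,\dots,\partial_du,V),\qquad W=(1-iJ)Z,\qquad E=(1-iJ)(0,\dots,0,\mathcal LV).$$
Note that $PW=W$ and $Z=\operatorname{Re}W$.

A *factor* is a finite sum of terms $b(u)z$, where $z$ is an entry of $Z$ and $b:\mathbb R^m\to\mathbb C$ is a fixed smooth function. For example, the entries of $W$, $\nabla u$ and $\nabla P$ are factors. Only finitely many factors will occur. With $f,g$ denoting factors, we write

* $\mathcal C$ for an array whose entries are finite sums of terms $fg\,\partial_ju^a$;
* $\mathcal Q$ for an array whose entries are finite sums of terms $f\,\partial_jg$.

**Lemma 3.** *We have*
$$PLW=E+\mathcal C,\qquad P^\perp LW=\mathcal Q,\qquad LW=E+\mathcal Q .$$

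*Proof.* The covariant derivative of a tangent field is $DY=P\partial Y$. Differentiating $Y=PY$ and $P=P^2$ gives $P^\perp\partial Y=(\partial P)Y$ and $P\,\partial P=(\partial P)P^\perp$. Therefore
$$P^\perp\Delta u=(\partial_jP)\partial_ju,\qquad D_jD_jY=P\Delta Y+(\partial_jP)(\partial_jP)Y. \tag{8}$$
The Kähler condition says that $D$ commutes with $J$. Equivalently, $PJ'[Y]P=0$ for tangent $Y$. So for each column $Y$ of $Z$, (8) gives $PJ'[Y]\Delta u=PJ'[Y]P^\perp\Delta u=\mathcal C$, and then
$$\mathcal LY=D_tY-JD_jD_jY+\mathcal C .$$
Apply $1-iJ$, using $(1-iJ)J=i(1-iJ)$ on tangent vectors. By (8) again,
$$E=D_tW-iD_jD_jW+\mathcal C=PLW+\mathcal C .$$

Next, applying $L$ to $W=PW$ gives
$$P^\perp LW=(LP)W-2i(\partial_jP)\partial_jW,\qquad LP=P'[J\Delta u]-i\partial_j(\partial_jP).$$
Thus $P^\perp LW=\mathcal Q$. Finally, every $\mathcal C$ is a $\mathcal Q$, because
$$fg\,\partial_ju^a=f\,\partial_j(u^ag)-(u^af)\,\partial_jg. \qquad\square$$

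**The energy inequality.** Let $r>1/2$ and $0<\varepsilon<1$. Suppose that at a given time all the factors have $H^r$ norm $\lesssim A$ and $C^\varepsilon$ norm $\lesssim B$. Since $W=PW$, we have $P^\perp\Lambda^{2r}W=[\Lambda^{2r},P]W$. Hence, with the real $L^2$ inner product,
$$\frac12\frac d{dt}\|W\|_{H^r}^2=\langle\Lambda^{2r}W,LW\rangle=\langle\Lambda^{2r}W,E+\mathcal C\rangle+\langle[\Lambda^{2r},P]W,\mathcal Q\rangle .$$
By (4), $\|\mathcal C\|_{H^r}\lesssim AB^2$. Lemma 1 bounds the last term, with $q$ an entry of $P$. We conclude that
$$\frac d{dt}\|W\|_{H^r}^2\lesssim A^2B^2+A\|E\|_{H^r}. \tag{9}$$

## 5. A priori bounds

**Proposition 4.** *For each $R$ there is $T_R\in(0,1]$ such that every solution with smooth data $\phi\in\mathcal B_R$ exists on $[0,T_R]$. On $[0,T]$, for any $T\le T_R$, it satisfies:*

*(i) $\|u\|_{L^\infty H^\sigma}+\|\nabla u\|_{L^pL^\infty}\lesssim1$ for each $p$ satisfying (2);*

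*(ii) $\|V\|_{L^\infty H^s}\lesssim\|V(0)\|_{H^s}+\|\mathcal LV\|_{L^\infty H^s}$ for every smooth real tangent field $V$;*

*(iii) $\|u\|_{L^\infty H^k}\lesssim1+\|\phi\|_{H^k}$ for each integer $k\ge2$.*

Here and below, implicit constants depend only on the torus, $N$, $\sigma$, $R$, and the exponent $p$ or $k$ in question.

*Proof.* It suffices to prove the bounds for a smooth solution given on $[0,T]$ with $T\le T_R$. Existence up to $T_R$ then follows from (iii) with $k=k_0$ and the smooth local theory.

By homogeneity of (ii), assume $\|V(0)\|_{H^s}+\|\mathcal LV\|_{L^\infty H^s}\le1$. By (3) and (5), $\|W(0)\|_{H^s}^2\le M$ for some $M=M(R)$. Exponents $p$ satisfying (2) exist because $\sigma>(d+1)/2$. For such a $p$, put
$$\gamma=\frac d2-\frac1p<s,\qquad \varepsilon=\tfrac12\min(1,s-\gamma),\qquad B(t)=\|W(t)\|_{C^\varepsilon}.$$

*Step 1. If $\|W\|_{L^\infty H^s}^2\le M+2$ and $T\le1$, then $\|B\|_{L^p}\lesssim1$.*

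Since $N$ is bounded and $Z=\operatorname{Re}W$, the hypothesis gives $\|u\|_{L^\infty H^\sigma}\lesssim1$. By (3), (5) and $H^\sigma\subset C^\varepsilon$, at each time and for every factor $f$,
$$\|f\|_{H^s}\lesssim1,\qquad\|f\|_{C^\varepsilon}\lesssim B(t),\qquad\|E\|_{H^s}\lesssim1. \tag{10}$$
By Lemma 3, $LW_\lambda$ is the sum of $E_\lambda$ and terms $(f_\mu\partial_jg_\nu)_\lambda$. These terms vanish if $\max(\mu,\nu)<\lambda/8$.

Let $F$ consist of $E_\lambda$ and the terms with $\lambda/8\le\max(\mu,\nu)\le8\lambda$. Put the higher-frequency piece in $L^2$ and the other in $L^\infty$. Then (10) gives
$$\|F(t)\|_2\lesssim\lambda^{1-s}(1+B(t)).$$
Let $H$ consist of the remaining terms, which vanish unless $\mu\sim\nu$. Put both pieces in $L^2$. Since $s>1/2$,
$$\|H(t)\|_1\lesssim\sum_{\mu\gtrsim\lambda}\mu^{1-2s}\lesssim\lambda^{1-2s}.$$
Lemma 2 now gives
$$\|W_\lambda\|_{L^pL^\infty}\lesssim\lambda^{\gamma-s}(1+\|B\|_{L^p})+\lambda^{2(\gamma-s)}\lesssim\lambda^{-2\varepsilon}(1+\|B\|_{L^p}).$$
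Use this for $\lambda>\lambda_0$ and Bernstein's inequality for $\lambda\le\lambda_0$. We get
$$\|B\|_{L^p}\lesssim\sum_\lambda\lambda^\varepsilon\|W_\lambda\|_{L^pL^\infty}\lesssim\lambda_0^{d/2}+\lambda_0^{-\varepsilon}(1+\|B\|_{L^p}).$$
The left side is finite because $W$ is smooth. A large fixed $\lambda_0$ lets us absorb it from the right side, which proves the claim.

*Step 2. Bootstrap.* Fix one $p$ satisfying (2). On any interval $[0,T']$ on which $\|W\|_{H^s}^2\le M+2$, Step 1, (9) and (10) give
$$\|W(t)\|_{H^s}^2\le M+C\int_0^{T'}(1+B^2)\,dt\le M+C'(T')^{1-2/p}.$$
Choose $T_R\le1$ with $C'T_R^{1-2/p}\le1$. By continuity, $\|W\|_{H^s}^2\le M+1$ on all of $[0,T]$. This proves (ii) and the first bound in (i). Step 1 now applies to every $p$ satisfying (2), and gives the second.

*Step 3. Higher regularity.* Take $V=0$, so that $E=0$. By (5), every factor has $H^{k-1}$ norm $\lesssim1+\|u\|_{H^k}\lesssim1+\|W\|_{H^{k-1}}$. Thus (9) gives
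$$\frac d{dt}\|W\|_{H^{k-1}}^2\lesssim B(t)^2\big(1+\|W\|_{H^{k-1}}^2\big).$$
Since $\|B\|_{L^2}\lesssim1$ and $\|W(0)\|_{H^{k-1}}\lesssim1+\|\phi\|_{H^k}$, Gronwall's inequality proves (iii). $\square$

## 6. Differences of smooth solutions

By (5), there is $R'\ge R$ such that $\|\pi(f)\|_{H^\sigma}<R'$ for every $\mathbb R^m$-valued $f$ with $\|f\|_{H^\sigma}<R$.

**Proposition 5.** *Solutions $u^0,u^1$ with smooth data $\phi^0,\phi^1\in\mathcal B_R$ satisfy, on $[0,T_{R'}]$,*
$$\|u^1-u^0\|_{L^\infty H^s}\lesssim\|\phi^1-\phi^0\|_{H^s}.$$

*Proof.* By Proposition 4(i), we may assume that $\|\phi^1-\phi^0\|_{H^s}$ is smaller than a fixed constant depending on $R$. Since $\sigma-1/2>d/2$,
$$\|\phi^1-\phi^0\|_\infty\lesssim\|\phi^1-\phi^0\|_{H^{\sigma-1/2}}\lesssim\|\phi^1-\phi^0\|_{H^s}^{1/2}$$
is then small as well. So the maps $\phi^\theta=\pi((1-\theta)\phi^0+\theta\phi^1)$, $0\le\theta\le1$, take values in $N$ and lie in $\mathcal B_{R'}$. By (6),
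$$\|\phi^{\theta'}-\phi^\theta\|_{H^s}\lesssim|\theta'-\theta|\,\|\phi^1-\phi^0\|_{H^s}. \tag{11}$$
By Proposition 4(iii) and (1), the corresponding solutions $u^\theta$ are bounded in $C^\infty([0,T_{R'}]\times\mathbb T^d)$. By Arzelà–Ascoli and uniqueness of smooth solutions, $\theta\mapsto u^\theta$ is continuous into this space. It is therefore uniformly continuous.

Let $u=u^\theta$, $v=u^{\theta'}$, $w=v-u$ and $V=P(u)w$. Taylor's formula for $w=\pi(v)-\pi(u)$, together with (1), gives
$$\begin{aligned}
w-V&=\int_0^1(1-\tau)\,\pi''(u+\tau w)[w,w]\,d\tau,\\
\partial_tw&=J(v)\Delta w+(J(v)-J(u))\Delta u,\\
\mathcal Lw&=P\big\{(J(v)-J(u))\Delta w+(J(v)-J(u)-J'[w])\Delta u\big\}.
\end{aligned}$$
Hence $w-V$ and $\mathcal LV=\mathcal Lw-\mathcal L(w-V)$ are quadratic forms in $(w,\nabla w,\nabla^2w)$. Their coefficients are bounded in $C^\infty$, uniformly in $\theta,\theta'$. Since $H^{s+1}$ is an algebra,
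$$\|w-V\|_{H^s}+\|\mathcal LV\|_{H^s}\le K\|w\|_{H^{s+3}}^2\le K\|w\|_{H^{s+6}}\|w\|_{H^s}.$$
Here $K$ depends on higher norms of $\phi^0,\phi^1$, but not on $\theta,\theta'$. Proposition 4(ii) gives
$$\|w\|_{L^\infty H^s}\le C\|w(0)\|_{H^s}+CK\|w\|_{L^\infty H^{s+6}}\|w\|_{L^\infty H^s},$$
where $C$ depends on the data only through $R$.

By uniform continuity, $CK\|w\|_{L^\infty H^{s+6}}\le1/2$ once $|\theta'-\theta|$ is small enough. Then $\|w\|_{L^\infty H^s}\le2C\|w(0)\|_{H^s}$, a bound that does not involve $K$. Sum it over a sufficiently fine partition of $[0,1]$ and use (11). $\square$

## 7. Proof of the theorem

Choose $T$ so that Propositions 4 and 5 hold on $[0,T]$ for all smooth data in $\mathcal B_{R'}$. Let $\phi\in\mathcal B_R$. We have
$$\|\phi-S_\lambda\phi\|_\infty\lesssim\|\phi-S_\lambda\phi\|_{H^{\sigma-1/2}}\lesssim\lambda^{-1/2}.$$
So for all $\lambda$ above a threshold depending only on $R$, the map $\phi^{(\lambda)}=\pi(S_\lambda\phi)$ is a smooth element of $\mathcal B_{R'}$. By (6), $\phi^{(\lambda)}\to\phi$ in $H^\sigma$, which proves the density claim in (b). Let $u^{(\lambda)}$ be the solution with data $\phi^{(\lambda)}$.

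**Convergence.** Let $k$ be the integer with $\delta=k-\sigma\in(0,1]$, and put
$$c_\nu=\nu^{-\delta}\big(1+\|S_{4\nu}\phi\|_{H^k}\big),\qquad y^\nu=u^{(2\nu)}-u^{(\nu)}.$$
Proposition 5 with (6), and Proposition 4(iii) with (5), give respectively
$$\|y^\nu\|_{L^\infty H^{\sigma-1}}\lesssim\|\phi_{2\nu}\|_{H^{\sigma-1}}\lesssim\nu^{-1}c_\nu,\qquad\|y^\nu\|_{L^\infty H^{\sigma+\delta}}\lesssim\nu^\delta c_\nu .$$
Therefore
$$\mu^\sigma\|(y^\nu)_\mu\|_{L^\infty L^2}\lesssim\min(\mu/\nu,\nu/\mu)^\delta c_\nu .$$
Sum in $\nu$ and apply Young's inequality for sequences. For $\lambda'>\lambda$, with $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, we obtain
$$\|u^{(\lambda')}-u^{(\lambda)}\|_{L^\infty H^\sigma}^2\lesssim\sum_{\nu\ge\lambda}c_\nu^2\lesssim\lambda^{-2\delta}+\sum_\xi\min\Big(1,\frac{\langle\xi\rangle}\lambda\Big)^{2\delta}\langle\xi\rangle^{2\sigma}|\widehat\phi(\xi)|^2 .$$
The right side tends to zero as $\lambda\to\infty$, uniformly for $\phi$ in compact subsets of $\mathcal B_R$. Thus $u^{(\lambda)}$ converges to some $u\in C([0,T];H^\sigma(\mathbb T^d;N))$ with $u(0)=\phi$.

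**Continuity in the data.** By Proposition 5 and (6), the approximations $u^{(\lambda)},v^{(\lambda)}$ associated with $\phi,\psi\in\mathcal B_R$ satisfy
$$\|u^{(\lambda)}-v^{(\lambda)}\|_{L^\infty H^s}\lesssim\|\phi-\psi\|_{H^s}, \tag{12}$$
uniformly in $\lambda$. For fixed $\lambda$ they are also bounded in $L^\infty H^k$, uniformly on $\mathcal B_R$. By interpolation, $\phi\mapsto u^{(\lambda)}$ is continuous into $C([0,T];H^\sigma)$. The convergence is uniform on compact sets, so $\phi\mapsto u$ is continuous too.

**Properties (a)–(d).** By (3) and (6), $J(u^{(\lambda)})\Delta u^{(\lambda)}\to J(u)\Delta u$ in $C([0,T];H^{\sigma-2})$, so $u$ solves (1). Proposition 4(i) gives the bound in (a). If $\phi$ is smooth, Proposition 5 shows that $u^{(\lambda)}$ converges to the smooth solution with data $\phi$, which completes (b). Letting $\lambda\to\infty$ in (12) proves (c). Finally, at each time,
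$$\|\nabla u(t)\|_\infty\le\liminf_{\lambda\to\infty}\|\nabla u^{(\lambda)}(t)\|_\infty .$$
Fatou's lemma and Proposition 4(i) then prove (d). $\blacksquare$

## References

[ABITZ] T. Alazard, N. Burq, M. Ifrim, D. Tataru, C. Zuily, *Nonlinear interpolation and the flow map for quasilinear equations*, arXiv:2410.06909.

[BIKT] I. Bejenaru, A. Ionescu, C. Kenig, D. Tataru, *Global Schrödinger maps in dimensions $d\ge2$: small data in the critical Sobolev spaces*, Ann. of Math. 173 (2011).

[BS] J. Bona, R. Smith, *The initial-value problem for the Korteweg–de Vries equation*, Philos. Trans. Roy. Soc. London A 278 (1975).

[BGT] N. Burq, P. Gérard, N. Tzvetkov, *Strichartz inequalities and the nonlinear Schrödinger equation on compact manifolds*, Amer. J. Math. 126 (2004).

[D] W. Ding, *On the Schrödinger flows*, Proc. ICM 2002, Vol. II; arXiv:math/0304263.

[DW] W. Ding, Y. Wang, *Local Schrödinger flow into Kähler manifolds*, Sci. China Ser. A 44 (2001).

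[IT] M. Ifrim, D. Tataru, *Local well-posedness for quasilinear problems: a primer*, Bull. Amer. Math. Soc. 60 (2023); arXiv:2008.05684.

[Ka] J. Kato, *Existence and uniqueness of the solution to the modified Schrödinger map*, Math. Res. Lett. 12 (2005).

[KaK] J. Kato, H. Koch, *Uniqueness of the modified Schrödinger map in $H^{3/4+\varepsilon}(\mathbb R^2)$*, Comm. Partial Differential Equations 32 (2007); arXiv:math/0508423.

[KeK] C. Kenig, K. Koenig, *On the local well-posedness of the Benjamin–Ono and modified Benjamin–Ono equations*, Math. Res. Lett. 10 (2003).

[KN] C. Kenig, A. Nahmod, *The Cauchy problem for the hyperbolic–elliptic Ishimori system and Schrödinger maps*, Nonlinearity 18 (2005).

[KT] H. Koch, N. Tzvetkov, *On the local well-posedness of the Benjamin–Ono equation in $H^s(\mathbb R)$*, Int. Math. Res. Not. (2003), no. 26.

[M] H. McGahagan, *An approximation scheme for Schrödinger maps*, Comm. Partial Differential Equations 32 (2007).

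[SS] J. Shatah, M. Struwe, *Geometric Wave Equations*, Courant Lecture Notes 2, 1998.

[T] M. Taylor, *Partial Differential Equations III: Nonlinear Equations*, 2nd ed., Springer, 2011.

[TZ] L. Tu, Y. Zhou, *Low-regularity Schrödinger map flow on high-dimensional periodic domains*, arXiv:2606.12926 (2026).
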